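\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}
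\newtheorem{Def}[Le]{Definition}
\newtheorem{Bsp}[Le]{Example}

\title{Test module filtrations and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 14E15, 14F20}

\begin{document}

\begin{abstract}
Consider a function $f$ on a variety of characteristic $p$ and a unit $F$-crystal on a dense open subset. We construct a projective birational model on which the test modules along $f$, for all positive exponents with denominator prime to $p$, correspond to constructible sheaves, and the graded pieces correspond to the monodromy eigensheaves of the underived nearby cycles. Nothing is assumed about the singularities or the ramification.

The main step is a monomialization theorem for wild group actions in every dimension. We show that a smooth projective Galois alteration can be chosen so that the logarithmic fixed scheme of every non-trivial automorphism of $p$-power order is a divisor supported on a normal crossings boundary.
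\end{abstract}

\maketitle

\section*{Introduction}
Over the complex numbers the $V$-filtration of a holonomic $\mathcal{D}$-module along a function $f$ computes the nearby cycles, and for the structure sheaf it recovers the multiplier ideals of $f$ (\cite{BuS}). These objects become explicit after blowing up. For regular singularities one needs Hironaka's theorem. For irregular singularities one needs in addition the resolution of turning points due to Kedlaya and Mochizuki (\cite{Ke2}, \cite{Mo}).

In characteristic $p>0$ the corresponding objects are unit $F$-modules and Cartier crystals. They are dual to perverse $\FF_p$-sheaves (\cite{EK}, \cite{BB}, \cite{Ba}), and Blickle \cite{Bl} attached to them a test module filtration $\tau(M,f^t)$. St\"abler \cite{St1} showed that it behaves like a $V$-filtration. Stadnik \cite{Sta} constructed a $V$-filtration for a unit $F$-crystal that is \emph{tamely} ramified along a \emph{smooth} divisor in a \emph{smooth} variety, and related it to the underived nearby cycles. Under the same three hypotheses St\"abler \cite{St2} proved that the two filtrations agree up to a shift. Bernstein--Sato roots in characteristic $p$ are studied in \cite{Bi}, \cite{BS} and \cite{Ta}, and \cite{Ta} announces a Kashiwara--Malgrange theorem for them in joint work with Kato and Quinlan-Gallego.

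In this paper we show that, after a blow-up, the description of the graded pieces by underived nearby cycles needs none of the three hypotheses. Let $X$ be any variety of dimension $d$, let $f\neq 0$ be a function on $X$, and let $\cL$ be the local system of a unit $F$-crystal on a dense open subset. We construct a projective birational morphism $Y\to X$ such that on $Y$, for every $t>0$ with denominator prime to $p$, the Riemann--Hilbert correspondence gives
\[
\tau(M,f^t)\longleftrightarrow j_*(\cL\otimes f^{-t})[d],\qquad
\Gr^t_\tau M\longleftrightarrow i_*i^*j_*(\cL\otimes f^{-t})[d-1]
\]
(Theorem \ref{Main}). Here $j$ is a dense open immersion, $i$ is the inclusion of $V(f)$, and $j_*$ is not derived. The blow-up is needed even when $X$ and $V(f)$ are smooth (Example \ref{Needed}).

The geometric input is Theorem \ref{Mono}. By de Jong \cite{dJ}, any finite covering of a projective variety is dominated by a smooth projective Galois alteration with a normal crossings boundary $D$. His theorem does not control the fixed schemes of the automorphisms of $p$-power order. We prove that the alteration can be chosen so that, for each such $g\ne1$, the logarithmic fixed scheme of Kato and Saito \cite{KS} is a Cartier divisor $D_g$ supported on $D$, and so that these divisors are locally totally ordered. The wild inertia groups then carry a lower ramification filtration indexed by divisors, as on a curve. The closest earlier results that we know are the simplification of fixed schemes on surfaces by blow-ups (see \cite{KSS}) and Gabber's modification theorem for tame actions (\cite{IT}).

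The proof follows de Jong's induction by curve fibrations and adds two steps. First we mark enough sections to remove the isolated fixed points from the unmarked smooth part of \emph{every} fiber. Then we pull the family back along a high power of the Frobenius of the base, after which only the action over the reduced boundary matters. Inseparable base change in a curve fibration is also the key to Temkin's local uniformization theorem \cite{Te2}, where the fibration depends on a valuation.

The results have two limits. The quotient of our smooth model by its group may be singular, so we do not prove the conjecture of Abramovich and Oort on purely inseparable resolution (\cite[2.9]{AO}, see \cite{Te2}). Moreover, Theorem \ref{Main} is a statement about crystals, that is, about Cartier modules up to nilpotence. It says nothing about jumps whose denominator is divisible by $p$.

Section \ref{SecCartier} reviews Cartier crystals and relates test modules to intermediate extensions. Section \ref{SecFixed} introduces fixed ideals and Section \ref{SecCurves} treats families of curves. The monomialization theorem is proved in Section \ref{SecMono}. In Section \ref{SecIC} we compute intermediate extensions on the resulting wild quotients, and Section \ref{SecMain} contains the comparison with nearby cycles.

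\subsection*{Conventions}
The field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral and quasi-projective over $k$, and a \emph{model} of a field is a variety with that function field. Sheaves of $\FF_q$-vector spaces are \'etale sheaves. A \emph{$p$-element} of a finite group is an element whose order is a power of $p$. For an automorphism $g$ we write $\Fix(g)$ for the closed set underlying its fixed scheme.

\section{Cartier crystals and test modules}\label{SecCartier}

Let $Y$ be a variety of dimension $d$ and $q=p^e$. A \emph{$q$-Cartier module} is a coherent $\cO_Y$-module $M$ with a linear map $\kappa\colon F^e_*M\to M$. For $q=p$ we speak of a Cartier module. Dividing by the Serre subcategory of modules with nilpotent $\kappa$ gives the category of \emph{crystals}. The chain $\kappa^nM$ always stabilizes (\cite[Proposition 2.14]{BB}).

For $\xi\in Y$ let $H^n_\xi$ denote the cohomology of the strict localization at $\xi$ with support in its closed point. A bounded constructible complex of $\FF_q$-sheaves is \emph{perverse} (\cite{Ga}) if for every $\xi$ its stalk cohomology at $\xi$ vanishes in degrees $>-\dim\overline{\{\xi\}}$ and its $H^n_\xi$ vanishes for $n<-\dim\overline{\{\xi\}}$.

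We use the Riemann--Hilbert correspondence in the following form (\cite{Ba}, building on \cite{EK}, \cite{BB}, \cite{Sch}). There is an anti-equivalence $\Sol$ from $q$-Cartier crystals to perverse $\FF_q$-sheaves which commutes with restriction to open subsets. If $U$ is smooth and $\cN$ is a unit $F^e$-crystal on $U$, i.e.\ a vector bundle with an isomorphism $F^{e*}\cN\cong\cN$, then $\Sol(\omega_U\otimes\cN)=\cL[d]$. Here $\cL$ is the local system of Cartier linear maps $\omega_U\otimes\cN\to\omega_U$. Finally, $\mathcal{H}^n\Sol(M)=0$ if and only if the Frobenius action on $\mathcal{E}xt^n(M,\omega_Y^\bullet)$ is nilpotent. We therefore call $M$ \emph{Cohen--Macaulay up to nilpotence} if $\Sol(M)$ is a shifted sheaf.

A perverse sheaf on a dense open subset $U$ has a unique perverse extension without non-zero subobjects or quotients supported on $Y\setminus U$. This is its \emph{intermediate extension}.

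\begin{Le}\label{Criterion}
Let $\cF$ be a constructible sheaf with $H^n_\xi(\cF)=0$ for all $\xi$ and all $n<\dim\cO_{Y,\xi}$. Then $\cF[d]$ is perverse. If the vanishing also holds for $n=\dim\cO_{Y,\xi}>0$, then $\cF[d]$ is the intermediate extension of its restriction to any dense open subset.
\end{Le}
\begin{proof}
The first claim is the definition. Let $\cP\ne0$ be perverse with nowhere dense support. Its cohomology sheaves lie in degrees $>-d$, so there is no non-zero map $\cF[d]\to\cP$. Let $\xi$ be a generic point of its support and put $n=-\dim\overline{\{\xi\}}$. Then $H^n_\xi(\cP)\neq0$, and $H^n_\xi$ is left exact on perverse sheaves. Since $H^n_\xi(\cF[d])=0$, the object $\cP$ does not embed into $\cF[d]$.
\end{proof}

Let $0\ne f\in\Gamma(Y,\cO_Y)$. Write $i$ for the inclusion of $V(f)$ and $w$ for the inclusion of its complement. Let $M$ be a torsion-free Cartier module which restricts to $\omega_U\otimes\cN$ on a dense smooth open subset $U$ where $f$ is invertible, with $\cN$ a unit $F$-crystal. Let $\cL$ be the associated local system. There is a smallest Cartier submodule $M_0\subseteq M$ that generically agrees with $M$ (\cite{Bl}), and $\kappa M_0=M_0$. The test modules are given by
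\[
\tau(M,f^t)=\kappa^n\bigl(f^{\lceil tp^n\rceil}M_0\bigr)\qquad(n\gg0),
\]
see \cite[Section 4]{BS}. In particular $\tau(M,f^{b/p^n})=\kappa^n(f^bM_0)$.

Fix $t>0$ and $q=p^e$ with $a=t(q-1)\in\mathbb{Z}$, and put $\kappa_t=\kappa^ef^a$. Then $\kappa_t^nM_0=\tau(M,f^{t(1-q^{-n})})$. The stable value of this chain is $\tau(M,f^{t-\eps})$. Since $aq^n+\lceil tq^n\rceil=\lceil tq^{n+1}\rceil$, we also have $\kappa_t\tau(M,f^t)=\tau(M,f^t)$. We regard these two modules and
\[
\Gr^t_\tau M=\tau(M,f^{t-\eps})/\tau(M,f^t)
\]
as $q$-Cartier modules via $\kappa_t$, which is surjective on all three. For $q=p$ this is the structure used in \cite{St1} and \cite{St2}.

Let $\cK_t$ be the sheaf on $U$ of solutions of $f^as^q=s$. It is the rank one $\FF_q$-local system spanned by $f^{-t}$, and $\Sol(M|_U,\kappa_t)=(\cL\otimes\cK_t)[d]$. The next lemma is essentially known (cf.\ \cite{Sch}, \cite{St3}). We include a proof in the form that we need.

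\begin{Le}\label{TestIC}
The perverse sheaf $\cP=\Sol(\tau(M,f^t))$ is the intermediate extension of $(\cL\otimes\cK_t)[d]$. If $w_!w^*\cP$ is perverse, then $\Sol(\Gr^t_\tau M)\cong i_*i^*\cP[-1]$.
\end{Le}
\begin{proof}
A generically nilpotent $\kappa_t$-submodule of $M$ vanishes generically, because $\cN$ is a unit crystal. As $M$ is torsion-free, it is zero. So $\tau(M,f^t)$ has no non-zero subcrystal supported on $Y\setminus U$.

Next let $N\subseteq\tau(M,f^t)$ be a $\kappa_t$-submodule with generically nilpotent quotient. This quotient is generically zero, since $\kappa_t$ is surjective on it. Working locally, choose $c\neq0$ with $cM_0\subseteq N$. The modules $\kappa^n(cM_0)$ increase, and their union is a Cartier submodule that generically agrees with $M$. Hence they equal $M_0$ for $n\gg0$. For $m,n\gg0$ we obtain
\[
N\supseteq\kappa_t^{m+n}(cM_0)\supseteq\kappa^{em}\bigl(f^{\lceil tq^m\rceil}\kappa^{en}(cM_0)\bigr)=\tau(M,f^t).
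\]
This proves the first claim.

Now let $N$ be any $q$-Cartier module on $Y$. A morphism of crystals $w^*N\to w^*(M_0,\kappa_t)$ is given by a Cartier linear map $\kappa^nN\to M_0[f^{-1}]$ for some $n$. The image lies in some $f^{-r}M_0$. After increasing $n$ it lies in $M_0$, because $t>0$. Thus the morphism extends to $Y$, and the extension is unique by the first paragraph. Applying $\Sol$, we see that $\Sol(M_0,\kappa_t)$ and $w_!w^*\cP$ both corepresent the functor $\Hom(w^*\cP,w^*(-))$ on perverse sheaves. So they are isomorphic, and the inclusion $\tau(M,f^t)\subseteq M_0$ corresponds to the adjunction map. As $(M_0,\kappa_t)$ and $\tau(M,f^{t-\eps})$ define the same crystal, we get an exact sequence
\[
0\to\Sol(\Gr^t_\tau M)\to w_!w^*\cP\to\cP\to0 .
\]
The cone of the adjunction map is $i_*i^*\cP$.
\end{proof}

\section{Fixed ideals}\label{SecFixed}

Let $G$ be a finite group. A \emph{strict $G$-pair} $(Y,D)$ is a smooth variety $Y$ with a faithful $G$-action and a $G$-stable simple normal crossings divisor $D$, such that every component of $D$ is equal to or disjoint from each of its translates.

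Let $g\in G$ be a $p$-element and $y\in\Fix(g)$ a closed point. A \emph{monomial} at $y$ is a rational function whose divisor near $y$ is supported on $D$. In particular, units are monomials. For a monomial $m$ the quotient $g(m)/m$ is a unit at $y$. We let $J_{g,y}\subseteq\cO_{Y,y}$ be the ideal generated by all $g(m)/m-1$.

\begin{Le}\label{Generators}
The ideal $J_{g,y}$ lies in $\fm_y$ and contains $g(a)-a$ for all $a\in\cO_{Y,y}$. If $m_1,\dots,m_n$ are monomials such that the $\dlog m_l$ generate $\Omega^1_Y(\log D)_y$, then the $g(m_l)/m_l-1$ generate $J_{g,y}$. The same holds in the henselization of $\cO_{Y,y}$.
\end{Le}
\begin{proof}
The map $g^l\mapsto(g^l(m)/m)(y)$ is a character of a $p$-group with values in $k^*$, hence trivial. So $J=J_{g,y}\subseteq\fm_y$. Every element of the local ring is a sum of units, so $g(a)-a\in J$. The maps $a\mapsto g(a)-a$ and $m\mapsto g(m)/m-1$ form a logarithmic derivation with values in $J/\fm_yJ$. They induce a surjection $\Omega^1_Y(\log D)_y\to J/\fm_yJ$, and Nakayama's lemma applies. The argument also works in the henselization, where it shows that the ideal is the extension of $J$.
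\end{proof}

On a small $g$-stable affine neighborhood of $y$, the $g(m_l)/m_l-1$ and the $g(a)-a$ generate these ideals at all fixed closed points, and the unit ideal elsewhere. We obtain a coherent ideal $J_g$ with zero set $\Fix(g)$. It defines the logarithmic fixed scheme of \cite{KS}.

\begin{Def}
A strict $G$-pair $(Y,D)$ is \emph{monomial} if the following hold for all $p$-elements $g,g'\neq1$.
\begin{enumerate}[(i)]
\item $J_g=\cO_Y(-D_g)$ for an effective divisor $D_g$, possibly zero, supported on $D$.
\item Near each point of $Y$ one has $D_g\le D_{g'}$ or $D_{g'}\le D_g$.
\end{enumerate}
\end{Def}

We also need \emph{toroidal pairs}, that is, pairs which \'etale locally are toric varieties with their boundary. A function on such a pair which is invertible outside the boundary is \'etale locally a unit times a toric monomial, and we again call it a monomial. A fractional ideal is \emph{monomial} if it is \'etale locally generated by monomials. A \emph{toroidal modification} is a projective birational morphism which, \'etale locally on the target, is pulled back from a toric modification. It preserves the sheaf of logarithmic differentials.

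We use equivariant toroidal resolution in the following form.
\begin{enumerate}
\item[(T)] Given a projective toroidal pair with a faithful $G$-action and finitely many non-zero monomial fractional ideals, there is an equivariant toroidal modification which is a strict $G$-pair and on which these ideals become invertible.
\end{enumerate}
To obtain it, take the normalized blow-up of the product of all translates of the ideals, apply the functorial resolution of log regular schemes, and subdivide barycentrically (see \cite[Sections 3 and 4]{IT}).

\begin{Le}\label{Principalize}
Let $(Y,D)$ be a projective strict $G$-pair such that $J_g$ is a monomial ideal for each $p$-element $g\ne1$. Then some equivariant toroidal modification of $(Y,D)$ is a monomial $G$-pair.
\end{Le}
\begin{proof}
Use (T) to find $Y'\to Y$ on which all $J_g$ and $J_g+J_{g'}$ become invertible. It suffices to show that the fixed ideal of $g$ on $Y'$ is $J_g\cO_{Y'}$. Let $y\in\Fix(g)$ be a closed point. Over the henselization of $\cO_{Y,y}$ the modification is covered by spectra of algebras generated by monomials. The element $g$ multiplies each monomial by an element of $1+\fm_y$. Hence it fixes every point of $Y'$ over $y$. At these points the claim follows from Lemma \ref{Generators}, because the logarithmic differentials of $Y'$ are pulled back from $Y$.
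\end{proof}

\section{Wild automorphisms of families of curves}\label{SecCurves}

We recall the stable modification theorem (\cite[Theorems 1.1--1.5]{Te1}, refining \cite[Theorem 2.4]{dJ}).
\begin{enumerate}
\item[(S)] Let $S$ be a normal projective variety and $\cC\to S$ a flat projective morphism whose generic fiber is a smooth geometrically connected curve. Let $\Sigma$ be a finite set of closed points of this curve. For every normal projective alteration $S'\to S$ that dominates a suitable fixed one, there is a projective morphism $c\colon\cC'\to\cC\times_SS'$ which is an isomorphism on generic fibers, such that $\cC'\to S'$ is a nodal curve and the points over $\Sigma$ extend to disjoint sections of its smooth locus. There is a unique minimal such $c$.
\end{enumerate}
By uniqueness, group actions lift to $\cC'$. Suppose that $\cC$ is itself nodal. Then $\cC\times_SS'$ is normal, so $c$ has connected fibers, and the arithmetic genus of the curves is unchanged. Hence on each geometric fiber, $c$ is either an isomorphism near $c^{-1}(z)$, or $c^{-1}(z)$ is a tree of smooth rational curves which meets the remaining components in one point for each branch at $z$.

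For the rest of this section let $E\subseteq K\subseteq L$ be finitely generated fields over $k$. Assume that $L/K$ is finite and normal and that $K/E$ has transcendence degree one. We work in an algebraic closure of $L$. There is a finite normal extension $E_0/E$ such that $LE_0$ is the function field of a smooth projective geometrically connected curve $C$ over $E_0$. If $E'\supseteq E_0$ is finite and normal over $E$, then $LE'$ is the function field of $C_{E'}$, it is normal over $K$, and $\Aut(LE'/K)$ preserves $E'$.

\begin{Def}
A \emph{marked family} over such a field $E'$ consists of
\begin{enumerate}[(i)]
\item a normal projective model $S$ of $E'$ on which $\Aut(E'/E)$ acts,
\item a projective nodal curve $\cC\to S$ with generic fiber $C_{E'}$ on which $\Aut(LE'/K)$ acts, and
\item a finite set of disjoint sections of the smooth locus, stable under this action.
\end{enumerate}
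We write $\cC^\circ$ for the complement of the sections in the smooth locus of $\cC\to S$. An element $g$ \emph{inverts a node} if, for some geometric point $s$ of its fixed locus in $S$, it fixes a node of $\cC_s$ and exchanges the two branches.
\end{Def}

Every projective alteration of $S$ is dominated by an equivariant normal projective model of a finite normal extension of $E$, as one sees by taking the join of all conjugates. A marked family pulls back to a marked family over such a model. We always take models of this kind when we apply (S).

\begin{Le}\label{NoInversion}
Let $\Phi\subset L^*$ be finite. There is a marked family in which no $p$-element inverts a node and whose sections include the zeros and poles of $\Phi$ on the generic fiber.
\end{Le}
\begin{proof}
Choose equivariant normal projective models of $LE_0$ and $E_0$ with a morphism between them. After a modification of the base, the strict transform is flat. Apply (S) to the translates of the zeros and poles of $\Phi$. This gives a marked family. If $p$ is odd, no $p$-element can exchange two branches.

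If $p=2$, pull back along the Frobenius $S^{1/2}\to S$. The nodes then have \'etale local equations $uv=b^2$. Take the normalized blow-up of the first Fitting ideal of the relative differentials, which is $(u,v)$ at a node. This operation is equivariant. Locally it is the blow-up of $(u,v,b)$, which is a nodal curve in which each node has been replaced by a projective line. Every node now has exactly one branch on an exceptional curve, so no node is inverted.
\end{proof}

\begin{Prop}\label{Marking}
There is a marked family as in Lemma \ref{NoInversion} with the following property. If a $p$-element $g$ fixes a geometric point $z$ of $\cC^\circ$, then $g$ acts trivially on the component through $z$ of the geometric fiber.
\end{Prop}
\begin{proof}
Start with a family $\cC_1\to S_1$ as in Lemma \ref{NoInversion}. For a $p$-element $g$ let $B_g$ be the set of points of $\Fix(g)\cap\cC_1^\circ$ which are isolated in their fiber of $\Fix(g)\to S_1$. Near a point $b\in B_g$ there is a function that vanishes on $\Fix(g)$ but not on the fiber of $\cC_1$ through $b$. Near $b$ its zero scheme is a relative effective Cartier divisor. By quasi-compactness, all the $B_g$ are covered by finitely many locally closed subschemes $V_l\subset\cC_1^\circ$ which are flat and quasi-finite over $S_1$.

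Apply (S) to the old markings together with all translates of the generic fibers of the $V_l$. We get a marked family $\cC\to S$ and an equivariant morphism $c\colon\cC\to\cC_1\times_{S_1}S$. By flatness, the generic fiber of $V_l\times_{S_1}S$ is dense. Hence
\begin{equation}\label{Covered}
\text{every point over some $B_g$ lies on the image under $c$ of a marked section.}
\end{equation}

Let $g$ be a $p$-element of the new group and $s$ a geometric point of its fixed locus in $S$. Consider a tree in $\cC_s$ that is contracted by $c$ and preserved by $g$. Since $g$ inverts no node of $\cC_1$, it fixes the one or two points at which the tree is attached. Choose one of them as the root. An automorphism of a rooted tree reverses no edge, and at an attaching point only one branch is contracted. So $g$ inverts no node of $\cC$.

Now let $z\in\cC_s^\circ$ be fixed by $g$, and let $\Gamma$ be the component through $z$. Suppose that $c$ contracts $\Gamma$. Then $\Gamma\cong\mathbb{P}^1$, and $g$ fixes both $z$ and the node of $\Gamma$ that leads to the root. An automorphism of $\mathbb{P}^1$ of $p$-power order with two fixed points is trivial.

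Suppose that $c$ does not contract $\Gamma$. Then $c^{-1}(c(z))=\{z\}$, so $c(z)$ is a smooth point which lies on the image of no marked section. By \eqref{Covered} it is not an isolated fixed point in its fiber. Hence $g$ acts trivially on $c(\Gamma)$, and therefore on $\Gamma$.
\end{proof}

\begin{Le}\label{Partition}
For a family as in Proposition \ref{Marking} there is a finite partition of $S$ into locally closed subsets $T$ such that $\Fix(g)\cap\cC^\circ_T$ is open and closed in $\cC_T^\circ$ for every $p$-element $g$.
\end{Le}
\begin{proof}
By Proposition \ref{Marking}, the set $\Fix(g)$ is open in each fiber of $\cC^\circ\to S$. Let $T\subseteq S$ be irreducible and locally closed. The intersection of $\Fix(g)$ with the closure of its complement in $\cC^\circ_T$ misses the generic fiber. It therefore becomes empty after shrinking $T$. Conclude by noetherian induction.
\end{proof}

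\section{Monomialization of wild actions}\label{SecMono}

\begin{Theo}\label{Mono}
Let $K\subseteq L$ be a finite extension of finitely generated fields over $k$. Let $X$ be a projective model of $L$ and $Z\subsetneq X$ a closed subset. Then there are a finite normal ext&#8203;ension $L'/K$ containing $L$ and a smooth projective model $Y$ of $L'$ with a divisor $D$ such that
\begin{enumerate}[(a)]
\item $G=\Aut(L'/K)$ acts on $Y$ and $(Y,D)$ is a monomial $G$-pair,
\item the rational map $Y\to X$ is a morphism, and $D$ contains the preimage of $Z$.
\end{enumerate}
\end{Theo}
\begin{proof}
We use induction on $d=\dim X$, the case $d=0$ being trivial. We may assume that $L/K$ is normal. Embed $X$ into a projective space such that no coordinate $\xi_l$ vanishes identically on $X$. Choose a form $Q$ which vanishes on $Z$ but not on $X$. Let $\Phi$ consist of the $\xi_l/\xi_0$ and of $Q/\xi_0^{\deg Q}$.

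\emph{Step 1: the base.} Choose a finitely generated subfield $E\subseteq K$ of transcendence degree $d-1$ over $k$. Take a marked family $\cC_2\to S_2$ over a field $E_2$ as in Proposition \ref{Marking}, and a partition as in Lemma \ref{Partition}. Choose a closed subset $Z_2\subsetneq S_2$ over whose complement $\cC_2$ is smooth and the elements of $\Phi$ are invertible away from the sections.

Consider $Z_2$ together with those of the sets $\overline T$ and $\overline T\setminus T$ that differ from $S_2$, where $T$ runs over the pieces of the partition. Blow up the product of their ideals. Apply the induction hypothesis to $E\subseteq E_2$, to this blow-up, and to the union of the preimages of these sets. We get a finite normal extension $E_3/E$, a monomial $\Aut(E_3/E)$-pair $(S,\Delta)$, and a morphism $S\to S_2$. The preimage of each of the closed sets is a divisor inside $\Delta$, hence a union of components $\Delta_l$. It follows that $S\setminus\Delta$ and each
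\[
\Delta_l^\circ=\Delta_l\setminus\bigcup\nolimits_{l'\ne l}\Delta_{l'}
\]
map into a single piece of the partition.

Put $\cC=\cC_2\times_{S_2}S$ and $G=\Aut(LE_3/K)$. With the sections and the preimage of $\Delta$ as boundary, $\cC$ is a toroidal pair, and the elements of $\Phi$ are monomials on it. Let $g\ne1$ be a $p$-element of $G$ and $\bar g$ the induced automorphism of $S$. Over $\Fix(\bar g)$, the fixed locus of $g$ on $\cC$ is the preimage of the fixed locus on $\cC_2$. So Lemma \ref{Partition} gives the following.
\begin{enumerate}
\item[$(*)$] If $\Delta_l\subseteq\Fix(\bar g)$ and $W$ is an irreducible component of $\cC_{\Delta_l}$, then $\Fix(g)$ either contains $W$ or is disjoint from $W\cap\cC^\circ_{\Delta_l^\circ}$. If $\bar g=1$, then $\Fix(g)$ is disjoint from $\cC^\circ_{S\setminus\Delta}$.
\end{enumerate}

\emph{Step 2: the action over the reduced boundary.} Let $z\in\cC$ be a closed point fixed by $g$, with image $s\in S$. Let $A$ be the henselization of $\cO_{\cC,z}$. Write $x_l$ for local equations of the components $\Delta_l$ through $s$. We choose a relative logarithmic coordinate $u\in A$ as follows.
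\begin{itemize}
\item At a node, $A$ is given by an equation $uv=b$, where $b$ is a monomial in the $x_l$.
\item At a marked point, $u$ is an equation of the section.
\item Otherwise $u$ is a unit such that $u-u(z)$ is a coordinate on the fiber.
\end{itemize}
If $z$ is a node and $x_l$ divides $b$, the minimal primes of $x_lA$ are $(x_l,u)$ and $(x_l,v)$. Otherwise $x_lA$ is prime. The element $g$ preserves each $\Delta_l$ through $s$ and inverts no node. It therefore preserves these primes and the divisor of $u$. As $A$ is normal,
\[
h=g(u)/u-1\in A .
\]

We claim: \emph{if $\bar g\ne1$, $\Delta_l\subseteq\Fix(\bar g)$, and $\fp$ is a minimal prime of $x_lA$, then $h$ is congruent modulo $\fp$ to zero or to a monomial.}

Since $J_{\bar g}\subseteq(x_l)$, the action on the base is trivial modulo $x_l$. At a node we also get $g(b)/b\equiv1$, and hence
\begin{equation}\label{uv}
(1+h)\cdot g(v)/v\equiv1\pmod{x_l}.
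\end{equation}
So, modulo $(\fp,h)$, the element $g$ fixes the base, the function $u$ and, at a node, the function $v$. As $A$ is the henselization of a local ring of the algebra that they generate, $g$ acts trivially on $A/(\fp,h)$. Thus $V(\fp,h)\subseteq\Fix(g)$.

Now apply $(*)$ to the component $W$ that $V(\fp)$ dominates. Suppose first that $W\subseteq\Fix(g)$, so that $g$ acts trivially on the domain $A/\fp$. If $u\notin\fp$, then $uh\in\fp$ gives $h\in\fp$. If $u\in\fp$, then $z$ is a node and $v\notin\fp$. In that case $g(v)/v\equiv1$ modulo $\fp$, and $h\in\fp$ by \eqref{uv}.

In the other case of $(*)$, the function $h$ has no zero on $V(\fp)$ outside the nodes, the sections and the divisors $x_{l'}=0$ with $l'\ne l$. These make up the boundary of the toroidal scheme $V(\fp)$. So the class of $h$ in $A/\fp$ is a unit times a toric monomial, and it lifts to a monomial of $A$. This proves the claim.

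If $\bar g=1$, the same argument with $\fp=0$ shows that $h$ itself is a monomial.

\emph{Step 3: the Frobenius twist.} Let $N$ be the sum of all coefficients of all the fixed divisors of the pair $(S,\Delta)$, and choose $n$ with $p^n\ge2N$. Let $S'=S^{1/p^n}\to S$ be the Frobenius and $\Delta'$ the reduced preimage of $\Delta$. Its local equations are $x_l'=x_l^{1/p^n}$. As schemes with group action, $(S',\Delta')$ and $(S,\Delta)$ are isomorphic. So $(S',\Delta')$ is a monomial pair, and its fixed divisors have the \emph{same} coefficients as those of $(S,\Delta)$.

Put $\cC'=\cC\times_SS'$. This is a toroidal pair with function field $L'=LE_3^{1/p^n}$. The extension $L'/K$ is normal with automorphism group $G$. By (T) there is an equivariant toroidal modification $(Y,D)$ of $\cC'$ which is a strict $G$-pair and on which the following monomial ideals become invertible:
\begin{itemize}
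\item the ideals $\cO(-\Delta'_l)+\cO(-\Delta'_{l'})$,
\item the first Fitting ideal of $\Omega^1_{\cC'/S'}$,
\item the fractional ideal generated by the $\xi_l/\xi_0$.
\end{itemize}
The last item makes $Y\to X$ a morphism. The elements of $\Phi$ are invertible on $Y\setminus D$, so (b) holds. By Lemma \ref{Principalize} it remains to show that $J_g$ is a monomial ideal on $Y$.

Let $y\in Y$ be a closed point fixed by $g$, and let $B$ be the henselization of $\cO_{Y,y}$. We use the notation of Step 2 for the image $z\in\cC$ of $y$. The logarithmic differentials of $Y$ at $y$ are generated by those of $S'$ and by $\dlog u$. If $\bar g=1$, Lemma \ref{Generators} gives $J_gB=(h)$, which is monomial. If $\bar g\neq1$, it gives
\[
J_gB=(\theta,h),\qquad\theta=\prod\nolimits_l(x_l')^{m_l},
\]
where $\theta$ is an equation of the fixed divisor of $\bar g$ on $S'$. Some $m_l$ is positive, because $s$ is fixed.

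The $x_l'$ are totally ordered by divisibility in $B$. Among the indices with $m_l>0$, choose $l$ such that $x_l'$ is divisible by all the others. Then $\theta$ divides $(x_l')^N$, and in particular $x_l\in\theta B$. Suppose that $z$ is a node and that $x_l$ divides $b=uv$. One of $u,v$ divides the other in $B$, say $v\mid u$. Then $(x'_l)^{2N}$ divides $u^2$, so $(x_l')^N$ divides $u$, and $u\in\theta B$. If instead $u\mid v$, we get $v\in\theta B$.

In all cases there is a minimal prime $\fp$ of $x_lA$ with $\fp B\subseteq\theta B$. By the claim of Step 2, the ideal $J_gB$ equals $(\theta)$ or $(\theta,\mu)$ for a monomial $\mu$.
\end{proof}

\section{Intermediate extensions on wild quotients}\label{SecIC}

Taking invariants under a $p$-group is not exact on $\FF_q$-modules, so the local cohomology of a wild quotient cannot be read off from that of the covering. When the inertia groups are nested, there is a class of sheaves on which one can shift dimensions instead.

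Let $R$ be the henselization of a smooth variety at a closed point and put $T=\Spec R$. Let $D_1,\dots,D_r$ be the components of a simple normal crossings divisor on $T$. For $\xi\in T$ let $m(\xi)$ be the largest $l$ with $\xi\in D_l$, and let $m(\xi)=0$ if there is none. Suppose that a finite $p$-group $P$ acts faithfully on $T$ and preserves each $D_l$. Write $\rho\colon T\to T/P$ for the quotient.

\begin{Le}\label{Local}
Assume that there are subgroups $1=P_0\subseteq P_1\subseteq\dots\subseteq P_r$ such that the inertia group of every $\xi\in T$ is $P_{m(\xi)}$. Let $V$ be a finite $\FF_q[P]$-module and put $\cF=(\rho_*V)^P$. Let $0\ne f\in R^P$, and let $w$ be the inclusion of the open subset of $T/P$ where $f$ is invertible. Then for every point $\zeta\in T/P$ of codimension $c$ one has
\[
H^n_\zeta(w_!w^*\cF)=0\ \text{ for }n<c,\qquad H^n_\zeta(\cF)=0\ \text{ for }n\le c\text{ if }c>0 .
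\]
\end{Le}
\begin{proof}
We first work on $T$. Let $R_\xi$ be the strict localization at a point $\xi$ of codimension $c$. For $0\neq x\in R$, the extension by zero of $\FF_q$ from $\{x\ne0\}$ is the kernel of the surjection of \'etale sheaves $F^e-1\colon x\cO\to x\cO$. As $R_\xi$ is regular, its $H^n_\xi$ vanishes for $n<c$.

If $c>0$, then also $H^c_\xi(\FF_q)=0$. Indeed, this group consists of the $\eta\in H^c_{\fm}(R_\xi)$ with $F^e\eta=\eta$. By flatness of Frobenius, the annihilator $I$ of such an element satisfies $I=I^{[q]}$. Since $I$ is non-zero, it is the unit ideal.

For a chain $W_\bullet=(W_0\supseteq W_1\supseteq\dots\supseteq W_r)$ of finite $\FF_q$-vector spaces, let $\cS(W_\bullet)$ be the subsheaf of the constant sheaf $W_0$ on $T$ with stalk $W_{m(\xi)}$ at $\xi$. After splitting the chain, it is a direct sum of extensions by zero of $\FF_q$ from the complements of the divisors $D_{l+1}\cup\dots\cup D_r$. Since $\rho$ is finite, we obtain
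\begin{equation}\label{Upstairs}
H^n_\zeta\bigl(w_!w^*\rho_*\cS(W_\bullet)\bigr)=0\ \text{ for }n<c,\qquad H^c_\zeta(\rho_*W_0)=0\ \text{ if }c>0 .
\end{equation}

The group $P_l$ is the inertia group of the generic point of $D_l$, so it is normal in $P$. Call a chain $V_\bullet$ of $\FF_q[P]$-modules \emph{admissible} if $P_l$ acts trivially on $V_l$ for all $l$. For such a chain put $\cF(V_\bullet)=(\rho_*\cS(V_\bullet))^P$. Its stalk at the image of $\xi$ is $V_{m(\xi)}$. Hence termwise exact sequences of admissible chains give exact sequences of sheaves. There are two basic examples:
\[
\cF=\cF\bigl((V^{P_l})_l\bigr),\qquad \rho_*\cS(W_\bullet)=\cF(W'_\bullet)\ \text{ with }W'_l=\Map(P/P_l,W_l).
\]
In the second one, $P$ acts by right translation.

Let $V_\bullet$ be admissible, and let $W_\bullet$ be a chain of $P$-submodules with $W_0=V_0$ and $V_l=W_l^{P_l}$. The map $v\mapsto(g\mapsto gv)$ embeds $V_0$ equivariantly into $W_0'$, and the preimage of $W_l'$ is exactly $V_l$. So the $Q_l=W_l'/V_l$ inject into $Q_0$ and form an admissible chain. We get an exact sequence
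\begin{equation}\label{Shift}
0\to\cF(V_\bullet)\to\rho_*\cS(W_\bullet)\to\cF(Q_\bullet)\to0 .
\end{equation}

We may always take $W_\bullet=V_\bullet$. Apply the exact functor $w_!w^*$ to \eqref{Shift} and use \eqref{Upstairs}. Induction on $n$, for all admissible chains at once, shows that $H^n_\zeta(w_!w^*\cF(V_\bullet))=0$ for $n<c$. The case $f=1$ gives $H^n_\zeta(\cF(V_\bullet))=0$ for $n<c$.

Finally take $V_l=V^{P_l}$ and the constant chain $W_l=V$. Since $H^{c-1}_\zeta(\cF(Q_\bullet))=0$, the sequence \eqref{Shift} embeds $H^c_\zeta(\cF)$ into $H^c_\zeta(\rho_*V)$. The latter vanishes for $c>0$ by \eqref{Upstairs}.
\end{proof}

\begin{Theo}\label{IC}
Let $(Y',D)$ be a monomial $G$-pair of dimension $d$, and let $Y'/G\to Y$ be a finite universal homeomorphism onto a normal variety. Let $\mathcal{E}$ be an $\FF_q$-local system on a dense open subset $j\colon U\to Y$. Assume that its pullback to $Y'$ generically agrees with a local system on $Y'\setminus D$ which is tamely ramified along $D$. Then $(j_*\mathcal{E})[d]$ is perverse, and it is the intermediate extension of $\mathcal{E}[d]$. If $w$ is the inclusion of the locus where a non-zero function on $Y$ is invertible, then $(w_!w^*j_*\mathcal{E})[d]$ is perverse as well.
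\end{Theo}
\begin{proof}
By topological invariance of the \'etale site we may assume that $Y=Y'/G$. We check the conditions of Lemma \ref{Criterion} on the henselization at a closed point. Let $y\in Y'$ be a closed point with stabilizer $I$, and let $R_0$ be the henselization of $\cO_{Y',y}$. Then $R_0^I$ is the henselization of $Y$ at the image of $y$. Let $x_1,\dots,x_r$ be equations of the components of $D$ through $y$.

By Abhyankar's lemma, $\mathcal{E}$ becomes generically trivial over the regular local ring $R=R_0[x_1^{1/\nu},\dots,x_r^{1/\nu}]$ for some $\nu$ prime to $p$. The group $I$ preserves each ideal $(x_l)$, and the units of $R_0$ are $\nu$-th powers. So the fraction field of $R$ is Galois over that of $R_0^I$. Its group $\Gamma$ is an extension of $I$ by $\mu_\nu^r$. Let $V$ be the $\Gamma$-module defined by $\mathcal{E}$. By normality, $j_*\mathcal{E}$ pulls back to the sheaf of $\Gamma$-invariants in the direct image of the constant sheaf $V$ on $\Spec R$.

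Let $P$ be a Sylow $p$-subgroup of $\Gamma$. Since $[\Gamma:P]$ is invertible in $\FF_q$, this sheaf is a direct summand of the direct image of $(\rho_*V)^P$ under the finite map $\Spec R^P\to\Spec R^\Gamma$. It therefore suffices to verify the hypothesis of Lemma \ref{Local} for $P$.

The group $P$ injects into $I$. Let $1\ne g\in P$. The unit $\lambda=g(x_l^{1/\nu})/x_l^{1/\nu}$ is congruent to $1$ modulo the maximal ideal, by the argument of Lemma \ref{Generators}. Moreover $\lambda^\nu-1\in J_gR$. As $\nu$ is prime to $p$, this gives $\lambda-1\in J_gR$. So $g$ acts trivially on $R/J_gR$, and its fixed locus on $\Spec R$ is exactly the preimage of $\Supp D_g$.

Let $P_l$ be the inertia group of the divisor $x_l^{1/\nu}=0$. It consists of $1$ and those $g$ for which $\Supp D_g$ contains $\{x_l=0\}$. The inertia group of any point is the union of the $P_l$ for the divisors through it, and it is trivial if there are none. Finally, the $P_l$ are totally ordered. Otherwise we could choose $g\in P_l\setminus P_{l'}$ and $g'\in P_{l'}\setminus P_l$, and $D_g$ and $D_{g'}$ would be incomparable at $y$. After renumbering the divisors, Lemma \ref{Local} applies.
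\end{proof}

\section{A comparison with nearby cycles}\label{SecMain}

We return to the notation of Section \ref{SecCartier} and write $j\colon U\to Y$ for the open immersion. Let $\chi_t$ be the tame character by which the inertia group of $\mathbb{A}^1$ at the origin acts on the $t$-th power of the coordinate. Put
\[
\Psi_t(\cL)=i^*j_*(\cL\otimes\cK_t).
\]
A germ of this sheaf has the form $\sigma\otimes f^{-t}$, where $\sigma$ is a section of $\cL\otimes\FF_q$ on the part of the Milnor fiber over $U$, and inertia acts on $\sigma$ through $\chi_t$. So $\Psi_t(\cL)$ is the $\chi_t$-eigensheaf of the underived nearby cycles. It is constructible.

The next two examples explain the form of our main theorem. The first shows that a blow-up is needed. The second, which is surely known to experts, shows that one cannot ask in addition for compatibility with all proper direct images.

\begin{Bsp}\label{Needed}
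Let $W$ be the projective cone over an ordinary plane cubic $C$, with vertex $o$. By \cite{Ke1} there is a finite morphism $\varphi\colon W\to\mathbb{P}^2$ which is \'etale over $U=\mathbb{A}^2$. Put $\cL=(\varphi_*\FF_p)|_U$. As $W$ is normal, $j_*\cL=\varphi_*\FF_p$. The group $H^2_o(\FF_p)$ is the kernel of $F-1$ on $H^2_o(\cO_W)$, and it contains $H^1(C,\FF_p)\neq0$. Hence there is a non-zero map from the skyscraper sheaf at $\varphi(o)$ to $(j_*\cL)[2]$, so the latter is not the intermediate extension. Let $f$ be an equation of the line at infinity near $\varphi(o)$. By Lemma \ref{TestIC}, assertion (a) below fails for $t=1$ on this neighborhood, although the variety and the divisor are smooth.
\end{Bsp}

\begin{Bsp}
There is no system of functors $\Psi\colon D^b_c(Y_\eta,\FF_p)\to D^b_c(Y_s,\FF_p)$, for schemes $Y$ of finite type over $k[[x]]$, which commutes with proper direct images and satisfies $\Psi(\FF_p)=\FF_p$ for smooth $Y$. To see this, take an elliptic curve over $k[[x]]$ with ordinary generic fiber and supersingular special fiber. After a base change of degree $p-1$, the direct image of $\FF_p$ on the generic point is $\FF_p\oplus\FF_p[-1]$. The same is true for a constant ordinary elliptic curve. So the two special fibers would have isomorphic $\FF_p$-cohomology, which is false in degree one.
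\end{Bsp}

\begin{Theo}\label{Main}
Let $X$ be a variety of dimension $d$, let $0\ne f\in\Gamma(X,\cO_X)$, and let $\cN$ be a unit $F$-crystal on a dense smooth open subset of $X$, with local system $\cL$. Then there is a projective birational morphism $Y\to X$ from a normal variety with the following property.

Let $j\colon U\to Y$ be a dense open subset, common to $X$ and $Y$, on which $\cN$ is defined and $f$ is invertible. Let $M$ be any torsion-free Cartier module on $Y$ extending $\omega_U\otimes\cN$. Then for all $t>0$ and all $q=p^e$ with $t(q-1)\in\mathbb{Z}$ the following hold.
\begin{enumerate}[(a)]
\item $\Sol(\tau(M,f^t))\cong j_*(\cL\otimes\cK_t)[d]$.
\item $\Sol(\Gr^t_\tau M)\cong i_*\Psi_t(\cL)[d-1]$. In particular, $\Psi_t(\cL)[d-1]$ is perverse.
\item The modules $\tau(M,f^t)$ and $\Gr^t_\tau M$ are Cohen--Macaulay up to nilpotence.
\item The test module filtration jumps at $t$ on an open subset of $Y$ if and only if $\chi_t$ occurs in the underived nearby cycles of $\cL$ on that subset.
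\end{enumerate}
\end{Theo}
\begin{proof}
Let $K$ be the function field of $X$ and $\overline X$ a projective compactification. Choose a finite Galois extension $L/K$ which trivializes $\cL$ generically. Apply Theorem \ref{Mono} to the normalization of $\overline X$ in $L$. For $Z$ take the complement of the preimage of an open subset of $X$ on which $f$ is invertible. We obtain a projective monomial $G$-pair $(Y',D)$ and a morphism $Y'/G\to\overline X$. The function field $K'$ of $Y'/G$ is purely inseparable over $K$, say $(K')^{p^n}\subseteq K$.

Let $\overline Y$ be the normalization in $K$ of the variety with underlying space $Y'/G$ and structure sheaf $\cO_{Y'/G}^{p^n}$. It is a normal projective model of $K$ with structure sheaf $\cO_{Y'/G}\cap K$. The map $Y'/G\to\overline Y$ is a finite universal homeomorphism, and $Y'/G\to\overline X$ factors through it. Let $Y\subseteq\overline Y$ be the preimage of $X$, and restrict $(Y',D)$ accordingly.

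The pullback of $\cL$ to $Y'$ is generically trivial. Since $f$ is invertible on $Y'\setminus D$, the pullback of every $\cK_t$ is a local system there, and it is tamely ramified along $D$. So Theorem \ref{IC} applies to $\mathcal{E}=\cL\otimes\cK_t$ for all $t$ at once. Together with Lemma \ref{TestIC} it gives (a) and (b), and these imply (c).

For (d), recall that $\kappa_t$ is surjective on $\Gr^t_\tau M$. So this module vanishes on an open subset if and only if it is nilpotent there. By (b), this happens if and only if $\Psi_t(\cL)$ vanishes there.
\end{proof}

\end{document}
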